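\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KO}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ChSpin}{\Ch^{\mathrm{spin}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\subjclass[2020]{20C25 (Primary); 20C30, 05E05 (Secondary)}

\keywords{spin characters of the symmetric groups, Stanley character formula,
Schur $Q$-functions, Young symmetrizer}

\title[Half of a Young diagram]{Half of a Young diagram: \\
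a short proof of the \\ spin Stanley character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Matsumoto and \'Sniady for the spin
characters of the symmetric groups. The Young symmetrizer of $u$ disjoint
copies of a diagram yields a Stanley formula for the $u$-th power of a Schur
function. This formula is polynomial in $u$, and the spin formula is its value
at $u=\frac12$. The conversion formulas between linear and spin characters are
not needed for the proof; we recover them separately from the chain rule, and
deduce the comparison of the linear and spin Kerov--Olshanski filtrations.
\end{abstract}

\maketitle

\section{Introduction}

The Stanley character formula writes a \emph{linear} character of a symmetric
group as a sum over factorizations of a permutation. Matsumoto and \'Sniady
\cite{MS20} discovered that the same sum, taken for a doubled diagram, gives a
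\emph{spin} character once each orbit of the factorization receives the
weight~$\frac12$.

A weight $u$ per orbit is exactly what appears when a diagram is replaced by
$u$ disjoint copies of itself. So the spin formula looks like \emph{the linear
formula for half a copy of the doubled diagram}. In this note we turn this
observation into a proof.

\subsection{Normalized characters}

\subsubsection{Partitions}

A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ parts, of which
$m_r(\lambda)$ are equal to $r$. We identify it with its set of boxes $(x,y)$,
where $x$ is the column and $y$ the row. Let $\SP_n$ and $\OP_n$ be the sets of
partitions of $n$ into distinct parts (\emph{strict} partitions) and into odd
parts (\emph{odd} partitions); we drop the index when the size is arbitrary.
The \emph{double} of $\xi=(\xi_1,\dots,\xi_l)\in\SP_n$ is the partition of $2n$
with Frobenius coordinates
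\[ D(\xi)=(\xi_1,\dots,\xi_l \mid \xi_1-1,\dots,\xi_l-1). \]
We write $[k]=\{1,\dots,k\}$ and $u^{\downarrow k}=u(u-1)\cdots(u-k+1)$.

\subsubsection{Linear and spin characters}

Let $\chi^\lambda$ be the irreducible character of $\Sym{n}$ indexed by
$\lambda\vdash n$. Let $\phi^\xi$ be the irreducible spin character indexed by
$\xi\in\SP_n$, regarded as a function on $\OP_n$ as in \cite[Section 2]{MS20};
it is determined by Schur's formula \eqref{eq:schur} below. For a partition
$\pi$ of $k\leq n$, assumed to be odd in the second line, put
\begin{align*}
\Ch_\pi(\lambda) &= n^{\downarrow k}\,
   \frac{\chi^\lambda(\pi\cup 1^{n-k})}{\chi^\lambda(1^n)}, \\
\ChSpin_\pi(\xi) &= n^{\downarrow k}\, 2^{\frac{k-\ell(\pi)}{2}}\,
   \frac{\phi^\xi(\pi\cup 1^{n-k})}{\phi^\xi(1^n)}.
\end{align*}
For $k>n$ both quantities are zero by definition.

\subsection{The main result. Spin Stanley character formula}

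We use the same letter for a partition $\pi\vdash k$ and for a fixed
permutation in $\Sym{k}$ of this cycle type. Given
$\sigma_1,\sigma_2\in\Sym{k}$, let $(-1)^{\sigma_1}$ be the sign of $\sigma_1$,
and let $|\sigma_1\vee\sigma_2|$ count the orbits of the group
$\langle\sigma_1,\sigma_2\rangle$ on $[k]$. The \emph{number of colorings}
$N_{\sigma_1,\sigma_2}(\lambda)$ counts the maps $[k]\to\lambda$ for which the
column is constant on each cycle of $\sigma_1$ and the row is constant on each
cycle of $\sigma_2$.

\begin{theorem}[{\cite[Theorem 1.4]{MS20}}]
\label{thm:main}
For all $\pi\in\OP_k$ and $\xi\in\SP$,
\[ \ChSpin_\pi(\xi)=
\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ \sigma_1\sigma_2=\pi}}
\frac{1}{2^{|\sigma_1\vee\sigma_2|}}\,(-1)^{\sigma_1}\,
N_{\sigma_1,\sigma_2}\big(D(\xi)\big). \]
\end{theorem}

\subsection{The main tool. Powers of a Schur function}

We regard the Schur function $s_\lambda$ as a polynomial in the variables
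$t_r=p_r/r$, where $p_r$ are the power sums. Let $\delta=(1,0,0,\dots)$. If a
function $F$ of finitely many of the $t_r$ is smooth and positive near
$\delta$, we set
\[ \Ch_\pi[F]:=\frac{1}{F(\delta)}\,
\frac{\partial^{\ell} F}{\partial t_{\pi_1}\cdots\partial t_{\pi_\ell}}(\delta)
\qquad\text{for } \pi=(\pi_1,\dots,\pi_\ell). \]
Since $s_\lambda(\delta)=\chi^\lambda(1^n)/n!>0$, this applies to every real
power of $s_\lambda$.

\begin{theorem}
\label{thm:power}
For all partitions $\lambda$ and $\pi\vdash k$, and every real number $u$,
\begin{equation}
\label{eq:power}
\Ch_\pi[s_\lambda^u]=
\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ \sigma_1\sigma_2=\pi}}
u^{|\sigma_1\vee\sigma_2|}\,(-1)^{\sigma_1}\,N_{\sigma_1,\sigma_2}(\lambda).
\end{equation}
\end{theorem}

The case $u=1$ is the linear Stanley formula. It was conjectured by Stanley
\cite{Sta06}, proved by F\'eray \cite{Fer10}, and put in this form by F\'eray
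and \'Sniady \cite{FS11}. Theorem~\ref{thm:main} is the case $u=\frac12$,
$\lambda=D(\xi)$.

\begin{example}
Let $\pi=(1,1)$. On the $t_1$-axis $s_\lambda^u$ is proportional to
$t_1^{u|\lambda|}$, so the left-hand side of \eqref{eq:power} is
$u|\lambda|\,(u|\lambda|-1)$. On the right, the two factorizations of the
identity in $\Sym{2}$ contribute $u^2|\lambda|^2$ and $-u|\lambda|$.
\end{example}

\subsection{Comparison with earlier work}

\subsubsection{The original proof}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite[Sections 3 and 4]{MS20}, announced in \cite{MS19}. It quotes the linear
Stanley formula and the classical identity between $s_{D(\xi)}$ and the square
of Schur's $Q$-function. It then has three stages. A comparison of
coefficients, with a separate calculation for parts equal to $1$, expresses
linear characters through spin characters. This system of equations is inverted
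by counting binary trees. Finally, substituting the linear Stanley formula
leads to a sum of Stirling numbers, whose value is found from a special case.

None of these stages occurs below: we only set $u=\frac12$ in a polynomial
identity. Nor do we assume the two quoted results. The proof uses the character
formulas of Frobenius and Schur, the Young symmetrizer and Giambelli's
determinant, all stated in Section~\ref{sec:classical}. For a reader who grants
the same two results as \cite{MS20}, it shortens further, see
Remark~\ref{rem:shortcut}.

\subsubsection{Borrowed ideas}

The cancellation and the trace computation in Section~\ref{sec:power} are those
of F\'eray and \'Sniady \cite[Section 2]{FS11}; we run them on $u$ copies of a
diagram instead of one. The link with the $Q$-function, Lemma~\ref{lem:square},
is classical, as is its proof \cite[Example III.8.10]{Mac95}; the idea of
applying it to normalized characters is due to \cite{MS20}. The variables $t_r$
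are the usual times of the KP and BKP hierarchies, where the same identity is
also well known \cite{You89}. Interpolation in the number of copies is familiar
from statistical physics as the \emph{replica trick}. Our contribution is
Theorem~\ref{thm:power}, which we have not seen elsewhere, and the route
through it.

\subsection{Structure of the paper}

Section~\ref{sec:derivatives} identifies normalized characters with
derivatives. Theorem~\ref{thm:power} is proved in Section~\ref{sec:power} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:further} is
not needed for either of them. It gives short proofs of the other two main
results of \cite{MS20}: the conversion formulas and the comparison of
filtrations.

\section{Characters as derivatives}
\label{sec:derivatives}

\subsection{Classical facts}
\label{sec:classical}

For a function $\chi$ on the partitions of $n$ put
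\[ \ch\chi=\sum_{\rho\vdash n}\chi(\rho)
   \prod_{r\geq 1}\frac{t_r^{m_r(\rho)}}{m_r(\rho)!}. \]

\subsubsection{Frobenius formula}
We have $\ch\chi^\lambda=s_\lambda$, and $\ch$ takes the induction product of
characters to the product of polynomials \cite[Section I.7]{Mac95}.

\subsubsection{Young symmetrizer}
Consider the element $\sum(-1)^{\alpha}\alpha\beta$, where $\alpha$ and $\beta$
run over the permutations of the boxes of $\lambda$ which preserve each column
and each row, respectively. A non-zero multiple of it is an idempotent of the
group algebra, and the left ideal which it generates has character
$\chi^\lambda$ \cite[Section 4.1]{FH91}.

\subsubsection{Giambelli formula}
In Frobenius coordinates \cite[Example I.3.9]{Mac95},
\begin{equation}
\label{eq:giambelli}
\begin{split}
s_{(a_1,\dots,a_l\mid b_1,\dots,b_l)}&=\det\big(s_{(a_i\mid b_j)}\big),\\
s_{(a\mid b-1)}&=\sum_{i=1}^{b}(-1)^{i-1}h_{a+i}\,e_{b-i},
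\end{split}
\end{equation}
where $\sum h_rz^r=\exp\sum t_rz^r$ and $\sum e_rz^r=\exp\sum(-1)^{r-1}t_rz^r$.

\subsubsection{Schur's $Q$-functions}
Let $q(z)=\sum q_rz^r=\exp\sum_{r\text{ odd}}t_rz^r$ and
\[ Q_{a,b}=q_aq_b+2\sum_{i=1}^{b}(-1)^iq_{a+i}\,q_{b-i}
   \qquad\text{for } a,b\geq 1. \]
The relation $q(z)q(-z)=1$ gives $Q_{b,a}=-Q_{a,b}$. For $\xi\in\SP_n$ with $l$
parts form the column vector $v=(q_{\xi_i})$ and the skew-symmetric matrices
\[ A=\big(Q_{\xi_i,\xi_j}\big)_{i,j\in[l]}, \qquad
   A'=\begin{pmatrix} A & v\\ -v^{\top} & 0\end{pmatrix}. \]
By Schur's definition, $Q_\xi$ is the Pfaffian of whichever of $A$, $A'$ has
even size. (These are the functions of \cite[Section III.8]{Mac95}, with
$2p_r/r$ renamed $t_r$.) Schur's character formula \cite{Sch11}, see also
\cite[Theorem 7.1]{Ste89}, reads
\begin{equation}
\label{eq:schur}
Q_\xi=\ch X^\xi, \qquad
X^\xi(\rho)=\begin{cases}
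2^{\frac{\ell(\xi)-\ell(\rho)+\varepsilon}{2}}\,\phi^\xi(\rho)
   & \text{if }\rho\in\OP_n,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $\varepsilon\in\{0,1\}$ is the parity of $n-\ell(\xi)$.

\subsection{Two rules of differentiation}

Let $\pi\vdash k$. After applying
$\partial_{t_{\pi_1}}\cdots\partial_{t_{\pi_\ell}}$ to $\ch\chi$ and evaluating
at $\delta$, only the term $\rho=\pi\cup 1^{n-k}$ survives, and it gives
$\chi(\rho)/(n-k)!$. Hence, if $\chi(1^n)>0$,
\begin{equation}
\label{eq:derivative}
\Ch_\pi[\ch\chi]=n^{\downarrow k}\,\frac{\chi(\pi\cup1^{n-k})}{\chi(1^n)},
\end{equation}
read as zero for $k>n$. In particular,
\begin{equation}
\label{eq:dictionary}
\Ch_\pi(\lambda)=\Ch_\pi[s_\lambda], \qquad \ChSpin_\pi(\xi)=\Ch_\pi[Q_\xi].
\end{equation}

For $b\subseteq[\ell(\pi)]$ write $\pi(b)=(\pi_i:i\in b)$. The chain rule for
higher derivatives (Fa\`a di Bruno's formula) gives
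\begin{equation}
\label{eq:chain}
\Ch_\pi[F^u]=\sum_I u^{\downarrow|I|}\prod_{b\in I}\Ch_{\pi(b)}[F],
\end{equation}
where $I$ runs over the set-partitions of $[\ell(\pi)]$ and $|I|$ is the number
of blocks. For the main result we only need to know that this is a polynomial
in $u$.

\section{Proof of Stanley formula for powers}
\label{sec:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Both sides of \eqref{eq:power} are polynomials in $u$, so we may assume that
$u$ is a positive integer. Denote the right-hand side by $R_\pi$.

\medskip

\emph{Taking $u$ copies.} Let $B=[u]\times\lambda$ and $n=|B|$. We say that the
box $(a,x,y)\in B$ lies in the column $(a,x)$ and in the row $(a,y)$. Thus
different copies of $\lambda$ share no row or column, and a box is determined
by its row and its column.

Call a factorization $\pi=\sigma_1\sigma_2$ and a map $T\colon[k]\to B$
\emph{compatible} if the column of $T$ is constant on the cycles of $\sigma_1$
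and the row of $T$ is constant on the cycles of $\sigma_2$. This means that the
coordinate $a$ is constant on the orbits of $\langle\sigma_1,\sigma_2\rangle$
and that $(x,y)$ is a coloring. So a factorization is compatible with exactly
$u^{|\sigma_1\vee\sigma_2|}N_{\sigma_1,\sigma_2}(\lambda)$ maps, and
\[ R_\pi=\sum_{T\colon[k]\to B}w_\pi(T), \]
where $w_\pi(T)$ is the sum of $(-1)^{\sigma_1}$ over the factorizations of
$\pi$ compatible with $T$.

\medskip

\emph{Passing to bijections.} If $T(i)=T(j)$ with $i\neq j$, let $\tau$ be the
transposition $(i,j)$. Since $T\tau=T$, the map
$(\sigma_1,\sigma_2)\mapsto(\sigma_1\tau,\tau\sigma_2)$ is a sign-reversing
involution on the compatible factorizations, and $w_\pi(T)=0$. So only
injective maps contribute. In particular, for $k>n$ both sides of
\eqref{eq:power} vanish, the left one because $s_\lambda^u$ is a symmetric
function of degree $n$.

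Let $k\leq n$, extend $\pi$ by fixed points to $\hat\pi\in\Sym{n}$, and let
$\hat\pi=\sigma_1\sigma_2$ be compatible with a bijection $T\colon[n]\to B$. If
$i>k$ and $j=\sigma_2(i)$, then $\sigma_1(j)=i$. Hence $T(i)$ and $T(j)$ share
both the row and the column, and $j=i$. Thus $\sigma_1,\sigma_2\in\Sym{k}$,
which shows that $w_{\hat\pi}(T)=w_\pi(T|_{[k]})$. Each injection $[k]\to B$
extends to $(n-k)!$ bijections, so
\begin{equation}
\label{eq:bijections}
(n-k)!\,R_\pi=\sum_{T\colon[n]\to B\text{ bijective}}w_{\hat\pi}(T).
\end{equation}

\medskip

\emph{Recognizing a trace.} Let $G$ be the group of permutations of $B$ and let
$Y=\sum(-1)^\alpha\alpha\beta\in\C[G]$, where $\alpha$ preserves each column
and $\beta$ each row of $B$. By definition, $w_{\hat\pi}(T)$ is the coefficient
of $T\hat\pi T^{-1}$ in $Y$.

The element $Y$ is the product of the commuting Young symmetrizers of the $u$
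copies of $\lambda$. Therefore $\gamma Y$ is an idempotent for some
$\gamma\neq0$, and $\C[G]Y$ is induced from the outer tensor product of $u$
representations with character $\chi^\lambda$. So its character $\chi$
satisfies $\ch\chi=s_\lambda^u$. For $g\in G$, the value $\chi(g)=\chi(g^{-1})$
is the trace of the map $f\mapsto\gamma\, g^{-1}fY$ on $\C[G]$. In the basis
$G$ this gives
\[ \chi(g)=\gamma\sum_{h\in G}
   \big(\text{coefficient of $h^{-1}gh$ in $Y$}\big). \]
For $g$ of the cycle type of $\hat\pi$, this sum is the one in
\eqref{eq:bijections}. Hence
\[ \chi(\pi\cup1^{n-k})=\gamma\,(n-k)!\,R_\pi, \]
and the case $k=0$ reads $\chi(1^n)=\gamma\,n!$. Dividing and using
\eqref{eq:derivative}, we obtain $R_\pi=\Ch_\pi[s_\lambda^u]$.
\end{proof}

\begin{remark}
\label{rem:shortcut}
If the linear Stanley formula is granted, the three steps above can be replaced
by the Leibniz rule. For a positive integer $u$ it gives
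\[ \Ch_\pi[s_\lambda^u]=
   \sum_a\prod_{j\in[u]}\Ch_{\pi|_{a^{-1}(j)}}(\lambda), \]
summed over the $\pi$-invariant maps $a\colon[k]\to[u]$. Signs and numbers of
colorings are multiplicative over disjoint unions, so the product is the sum of
$(-1)^{\sigma_1}N_{\sigma_1,\sigma_2}(\lambda)$ over the factorizations
$\pi=\sigma_1\sigma_2$ with $a\sigma_1=a\sigma_2=a$. Each factorization occurs
for $u^{|\sigma_1\vee\sigma_2|}$ maps $a$, which gives \eqref{eq:power}.
\end{remark}

\section{Proof of spin Stanley character formula}
\label{sec:main}

\begin{lemma}[classical]
\label{lem:square}
If $t_2=t_4=\cdots=0$, then $2^{\ell(\xi)}s_{D(\xi)}=Q_\xi^2$ for every
$\xi\in\SP$.
\end{lemma}

\begin{proof}
Here $h_r=e_r=q_r$, so the second formula in \eqref{eq:giambelli} says that
$2s_{(a\mid b-1)}=q_aq_b-Q_{a,b}$. The first formula and a transposition give
\[ 2^{\ell(\xi)}s_{D(\xi)}=\det(A+vv^{\top})
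   =\det\begin{pmatrix}A&v\\-v^{\top}&1\end{pmatrix}=\det A+\det A', \]
where we used a Schur complement and then linearity in the last column. Of the
skew-symmetric matrices $A$ and $A'$, the one of odd size has determinant zero.
The determinant of the other is the square of its Pfaffian~$Q_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\pi$ is odd, $\Ch_\pi[F]$ depends only on the restriction of $F$ to the
subspace $t_2=t_4=\cdots=0$. On this subspace $Q_\xi$ is, near $\delta$, a
constant multiple of $s_{D(\xi)}^{1/2}$ by Lemma~\ref{lem:square}. Thus
\begin{equation}
\label{eq:half}
\ChSpin_\pi(\xi)=\Ch_\pi[Q_\xi]=\Ch_\pi\big[s_{D(\xi)}^{1/2}\big],
\end{equation}
and Theorem~\ref{thm:power} with $u=\frac12$ completes the proof.
\end{proof}

\section{Linear vs spin: characters and filtrations}
\label{sec:further}

\subsection{Conversion formulas}

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{MS20}}]
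For every non-empty $\pi\in\OP$ and every $\xi\in\SP$,
\begin{align}
\label{eq:linear-in-spin}
\Ch_\pi\big(D(\xi)\big)&=\sum_{S\subseteq[\ell(\pi)]}
   \ChSpin_{\pi(S)}(\xi)\,\ChSpin_{\pi(S^c)}(\xi),\\
\label{eq:spin-in-linear}
\ChSpin_\pi(\xi)&=\sum_I(-1)^{|I|-1}\,(2|I|-3)!!\,
   \prod_{b\in I}\tfrac12\Ch_{\pi(b)}\big(D(\xi)\big),
\end{align}
where $S^c=[\ell(\pi)]\setminus S$, the second sum is over the set-partitions
of $[\ell(\pi)]$, and $(-1)!!=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:dictionary} and Lemma~\ref{lem:square} we have
$\Ch_\pi(D(\xi))=\Ch_\pi[Q_\xi^2]$, so \eqref{eq:linear-in-spin} is the Leibniz
rule. By \eqref{eq:half}, formula \eqref{eq:spin-in-linear} is the chain rule
\eqref{eq:chain} at $u=\frac12$, because
$(\frac12)^{\downarrow j}=(-1)^{j-1}(2j-3)!!\,2^{-j}$ for $j\geq1$.
\end{proof}

\subsection{Kerov--Olshanski algebras}

Call $|\pi|+\ell(\pi)$ the \emph{weight} of $\pi$, and let
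\begin{align*}
\F_k&=\Span\{\Ch_\pi:\pi\text{ has weight at most }k\},\\
\G_k&=\Span\{\ChSpin_\pi:\pi\in\OP\text{ has weight at most }k\}.
\end{align*}
Put $\KO=\bigcup_k\F_k$ and $\Gamma=\bigcup_k\G_k$, and let $D^*f=f\circ D$ for
a function $f$ on partitions.

Here we need one more fact, which concerns linear characters only. For
$\lambda=(a_1,\dots,a_l\mid b_1,\dots,b_l)$ let
\[ \mathbf{p}_r(\lambda)=
   \sum_i\Big[\big(a_i+\tfrac12\big)^r-\big(-b_i-\tfrac12\big)^r\Big]. \]
Ivanov and Olshanski \cite[Corollary 2.8 and Proposition 4.10]{IO02} showed
that $\F_k$ is the span of the products $\prod_i\mathbf{p}_{\rho_i}$ over the
partitions $\rho$ of weight at most $k$. In particular
$\F_j\F_k\subseteq\F_{j+k}$.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{MS20}}]
We have $\G_k=D^*\F_k$ for all $k\geq0$. Consequently $\Gamma$ is an algebra
filtered by $(\G_k)$, and $D^*$ induces an algebra isomorphism
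$\KO/\ker D^*\to\Gamma$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:spin-in-linear} shows that $\G_k\subseteq D^*\F_k$. We
compare dimensions. Let $d_k$ be the number of odd partitions of weight at most
$k$.

The function
$D^*\mathbf{p}_r(\xi)=\sum_i\big[(\frac12+\xi_i)^r-(\frac12-\xi_i)^r\big]$ is a
linear combination of the power sums $\sum_i\xi_i^j$ with $j\leq r$ odd. So
$D^*\F_k$ lies in the span of the products of power sums indexed by odd
partitions of weight at most $k$, and $\dim D^*\F_k\leq d_k$.

Suppose that $\sum c_\pi\ChSpin_\pi=0$ is a non-trivial relation, and let $n$
be the least size of a partition with $c_\pi\neq0$. Evaluation at $\xi\in\SP_n$
gives $\sum_{\pi\in\OP_n}c_\pi X^\xi(\pi)=0$. This is impossible: the matrix
$\big(X^\xi(\pi)\big)_{\xi\in\SP_n,\,\pi\in\OP_n}$ is invertible, since the
$Q$-functions form a basis of $\C[t_1,t_3,\dots]$
\cite[Section III.8]{Mac95}. Hence $\dim\G_k=d_k$ and $\G_k=D^*\F_k$. The other
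claims follow because $D^*$ preserves products.
\end{proof}

\end{document}
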